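\documentclass[12pt,leqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,enumerate}

\theoremstyle{definition}
\newtheorem{para}{}[section]
\newtheorem{definitions}[para]{Definitions}
\newtheorem{remark}[para]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[para]{Theorem}
\newtheorem{lemma}[para]{Lemma}
\newtheorem{proposition}[para]{Proposition}
\numberwithin{equation}{para}

\newcommand\Z{{\mathbb Z}}
\newcommand\R{{\mathbb R}}
\newcommand\tN{\widetilde N}
\newcommand\tf{\widetilde f}
\newcommand\rk{\operatorname{rk}_2}
\newcommand\inter{\operatorname{int}}
\newcommand\vol{\operatorname{Vol}}

\begin{document}

\title{Singular surfaces and mod 2 homology: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Agol, Culler and Shalen proved that a genus-$g$ surface subgroup in a
closed simple $3$-manifold forces an embedded incompressible surface of
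genus at most $g$, provided that the first mod $2$ homology has rank at
least $4g-1$. We give a short proof, which applies to every closed,
orientable, irreducible $3$-manifold and replaces $4g-1$ by the least
odd integer $\ge g+2$. This bound is optimal for $g=2$. We also recover
the application to hyperbolic volume, with a small improvement.
\end{abstract}

\maketitle

\section{Introduction and general conventions}

Let $M$ be a closed, orientable, irreducible $3$-manifold, and let
$\rk M$ denote the dimension of $H_1(M;\Z_2)$. The group $\pi_1(M)$ may
contain surface groups although $M$ contains no embedded incompressible
surface. Agol, Culler and Shalen \cite[Theorem 8.13]{acs} showed that
enough mod $2$ homology prevents this, with control of the genus. Their
hypotheses are that $M$ is simple (that is, $\pi_1(M)$ is infinite and
does not contain $\Z\times\Z$), that $\pi_1(M)$ contains a surface group
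of genus $g\ge2$, and that $\rk M\ge4g-1$. Their conclusion is that $M$
contains an incompressible surface of genus at most $g$. They deduced
that $\rk M\le6$ when $M$ is hyperbolic of volume at most $3.08$. By
adding further arguments to that proof, Culler and Shalen \cite{cs}
lowered $4g-1$ to $\max(3g-1,6)$, and $6$ to $5$.

Let $\rho(g)$ be the least odd integer $\ge g+2$. Our main result,
Theorem \ref{main}, gives the same conclusion whenever
$\rk M\ge\rho(g)$, and does not require $M$ to be simple. For $g\ge2$ we
have
$$\rho(g)\le g+3\le\max(3g-1,6)\le4g-1,$$
so both earlier theorems follow. Examples in \cite{cs} show that
$\rho(2)=5$ cannot be lowered. Theorem \ref{volume} recovers the bound
$\rk M\le5$ for volume at most $3.08$, and improves it to $4$ for
rational homology spheres.

Apart from standard algebraic topology, the proof of Theorem \ref{main}
uses two results: the loop theorem, and Gabai's theorem that singular
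and embedded surfaces define the same norm on homology. Both are also
used in \cite{acs}.

The argument of \cite{acs} builds a tower of two-sheeted coverings,
finds an incompressible surface at the top, and brings it down. Its
length has two main sources. The manifolds in the tower must be given
incompressible boundary without complicating the singular surface, which
calls for Simon's compactification theorem. Also, a step downwards may
be obstructed by a book of $I$-bundles, whose topology has to be
analyzed.

We suppose instead that $M$ has no incompressible surface of genus at
most $g$, and carry a consequence of this up the tower. Every embedded
surface of genus at most $g$ then bounds a \emph{thin} submanifold: one
that has no mod $2$ second homology, and whose fundamental group maps to
$\pi_1(M)$ through a free group. This property makes sense for any
$3$-manifold that maps to $M$, even one that is reducible or has
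compressible boundary. It passes at once to a suitable neighborhood of
the singular surface. The manifolds in the tower therefore need no
preparation, and the singular surface is never moved.

The main point is that the property also passes to two-sheeted
coverings. An embedded surface upstairs projects to a surface $X$ with
only double curves, whose complement has a checkerboard coloring. Each
double curve can be smoothed in two ways. We begin with all the
smoothings that separate the black regions, and switch them one at a
time. At each stage either the black side or the white side lies in a
thin submanifold. If the color never changes, then $X$ itself lies in a
thin submanifold. If it changes, then the manifold is covered by two
thin submanifolds and one solid torus, and its rank is at most $g+1$.
This count replaces the theory of books of $I$-bundles and accounts for
the better bound. A parity argument keeps the rank at least $\rho(g)$ as
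we climb. At the top the singular surface lies in a thin submanifold, so
it is not $\pi_1$-injective.

Towers are due to Papakyriakopoulos \cite{papa}, and towers of
two-sheeted coverings to Shapiro and Whitehead \cite{shwh}. From
\cite{acs} we take their use in this problem, the smoothing of double
curves, and the combination of Gabai's theorem with duality in Lemma
\ref{null}. The idea that large rank can be maintained in a tower is due
to Shalen and Wagreich \cite{sw}; Lemma \ref{parity} is a substitute for
their estimates. Parts of a book of $I$-bundles are compressed to good
effect in \cite{cs}, and Guzman and Shalen \cite{gs} bring a submanifold
carrying the given subgroup down the tower of \cite{acs}. Assigning a
small side to every separation of low order is modeled on the tangles of
Robertson and Seymour \cite{rs}.

Thin submanifolds are introduced in Section \ref{thin section}. Sections
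\ref{up section} and \ref{rank section} treat a single covering, and
Section \ref{tower section} proves the main theorem. Hyperbolic volume
is the subject of Section \ref{volume section}. We first fix some
conventions.

\begin{para}
We work in the PL category. A \emph{surface} is closed and orientable,
and possibly disconnected. A surface \emph{in} a $3$-manifold is
embedded in its interior. Homology and cohomology have coefficients in
$\Z_2$ unless others are shown, and $\rk Z=\dim H_1(Z)$.
\end{para}

\begin{para}\label{surgery def}
Let $F$ be a connected surface in an orientable $3$-manifold $N$, and
let $D\subset\inter N$ be a disk with $D\cap F=\partial D$. Thicken $D$
to $E=D\times[-1,1]$, with $E\cap F=\partial D\times[-1,1]$.
\emph{Surgery} along $D$ produces the surface
$$F'=(F\setminus E)\cup(D\times\{-1,1\}).$$
No component of $F'$ has larger genus than $F$. We call $F$
\emph{incompressible} if it is not a sphere and $\pi_1(F)\to\pi_1(N)$ is
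injective. If this homomorphism is not injective, the loop theorem gives
a surgery for which every component of $F'$ has smaller genus than $F$.
\end{para}

\begin{para}\label{duality}
Let $N$ be a compact, connected, orientable $3$-manifold. We need three
standard facts.
\begin{enumerate}[(a)]
\item If $K$ is a connected surface of genus $h$ and $f:K\to N$
satisfies $f_*[K]=0$, then $f^*:H^1(N)\to H^1(K)$ has rank at most $h$.
Indeed, its image is isotropic for the non-singular cup product pairing
on $H^1(K)$.
\item Each component of $\partial N$ has genus at most $\rk N$. Indeed,
the outer terms of the exact sequence
$H_2(N,\partial N)\to H_1(\partial N)\to H_1(N)$ have dimension $\rk N$.
\item If $V\subset V'\subset\inter N$ are compact $3$-dimensional
submanifolds and $N-V$ is connected, then $H_2(V)\to H_2(V')$ is
injective. Indeed, a $3$-chain in $V'$ whose boundary lies in $V$ has a
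constant coefficient on $N-V$. If this is $1$, then $V'=N$ is closed,
and we may add the fundamental cycle to make it $0$.
\end{enumerate}
\end{para}

\begin{para}\label{gysin}
A two-sheeted covering $\widetilde Z\to Z$ is classified by an element
$\alpha\in H^1(Z)$, and has an exact Gysin sequence
$$\cdots\longrightarrow H^{i-1}(Z)\xrightarrow{\cup\alpha}H^i(Z)
\longrightarrow H^i(\widetilde Z)\longrightarrow H^i(Z)
\xrightarrow{\cup\alpha}H^{i+1}(Z)\longrightarrow\cdots.$$
\end{para}

\section{Thin submanifolds}\label{thin section}

In Sections \ref{thin section}--\ref{tower section} we fix an integer
$g\ge1$ and a compact, connected, orientable $3$-manifold $M$.

\begin{definitions}
A \emph{manifold over $M$} is a compact, connected, orientable
$3$-manifold $N$ together with a map $N\to M$. We regard $M$ as a
manifold over itself by the identity. Submanifolds and coverings of $N$
map to $M$ by composition. We say that $N$ is \emph{ample} if
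$\partial N\ne\emptyset$ or $\rk N\ge\rho(g)$.

A compact $3$-dimensional submanifold $U\subset\inter N$, possibly
disconnected, is \emph{thin} if
\begin{enumerate}[(i)]
\item $H_2(U)=0$, and
\item for each component $U_0$ of $U$, the homomorphism
$\pi_1(U_0)\to\pi_1(M)$ factors through a free group.
\end{enumerate}
A connected surface in $N$ is \emph{negligible} if it lies in a thin
submanifold. These two notions are independent of $g$ and invariant
under ambient isotopy.

We say that $N$ is \emph{admissible} if it is ample and every connected
surface of genus at most $g$ in $N$ is negligible.
\end{definitions}

\begin{lemma}\label{basic}
Let $N$ be ample and let $U\subset N$ be thin.
\begin{enumerate}[(1)]
\item The set $N-U$ is non-empty and connected.
\item If $V\subset N$ is a compact polyhedron containing $\partial U$,
then $H_1(V)\to H_1(V\cup U)$ is surjective.
\item Every connected surface $S\subset U$ is the boundary of a
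connected thin submanifold.
\end{enumerate}
\end{lemma}

\begin{proof}
If $U=N$, then $N$ is closed and $H_1(N)\cong H^2(N)=0$, so $N$ is not
ample. Hence $U\ne N$. Duality gives $H_1(U,\partial U)\cong H^2(U)=0$.
By excision $H_1(N,\overline{N-U})=0$, so $\overline{N-U}$ is connected,
and (1) follows.

For (2), put $V'=\overline{V\setminus U}\cup\partial U\subset V$.
Excision gives $H_1(V\cup U,V')=0$, so that even
$H_1(V')\to H_1(V\cup U)$ is surjective.

In (3), the surface $S$ is null-homologous in $U$, and therefore bounds
a compact submanifold $U'\subset U$. Since $S$ and $N$ are connected, so
are $U'$ and $N-U'$. By \ref{duality}(c) we have $H_2(U')=0$, and $U'$
inherits condition (ii) from $U$.
\end{proof}

\begin{lemma}\label{hull}
Let $N$ be ample, and let $S$ be a surface in $N$ whose components are
negligible and have genus at most $g$. Then there is a thin submanifold
$U$ with $\partial U\subset S\subset U$. If moreover $S=\partial B$ for
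a compact submanifold $B$ of $N$, then either $B\subset U$ or
$N=U\cup B$.
\end{lemma}

\begin{proof}
Each component $S_i$ of $S$ bounds a connected thin submanifold $U_i$.
Since $H_2(U_i)=H_3(U_i)=0$, we have
$$\rk U_i=1-\chi(U_i)=1-\tfrac12\chi(S_i)\le g.$$

Let $i\ne j$. If $S_j$ misses $U_i$, then $U_i$ is either contained in
$U_j$ or disjoint from it, and similarly with $i$ and $j$ exchanged. The
only other possibility is that $S_j\subset\inter U_i$ and
$S_i\subset\inter U_j$. In that case $U_i\cup U_j$ is a closed manifold,
hence all of $N$, and Lemma \ref{basic}(2) gives
$\rk N\le\rk U_i\le g$. This contradicts ampleness.

Thus any two of the $U_i$ are nested or disjoint, and we let $U$ be the
union of the maximal ones. The last assertion holds because the
connected set $N-U$ misses $\partial B$.
\end{proof}

\begin{lemma}\label{surgery}
Let $N$ be ample, let $F$ be a connected surface in $N$, and let $F'$ be
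obtained from $F$ by surgery. If the components of $F'$ are negligible
and have genus at most $g$, then $F$ is negligible.
\end{lemma}

\begin{proof}
Take $E$ as in \ref{surgery def}, and a thin $U$ with
$\partial U\subset F'\subset U$. The connected set $D\times(-1,1)$
misses $\partial U$. Hence either $E\subset U$, or $E$ is a $1$-handle
attached to $U$. Attaching a $1$-handle does not change $H_2$. It also
preserves condition (ii), because the fundamental group of the new
component is a free product of old fundamental groups and at most one
copy of $\Z$. So $U\cup E$ is thin, and it contains $F$.
\end{proof}

\begin{proposition}\label{base}
If $M$ is irreducible and ample, and contains no incompressible surface
of genus at most $g$, then $M$ is admissible.
\end{proposition}

\begin{proof}
A sphere in $M$ bounds a ball, and so is negligible. A connected surface
of positive genus at most $g$ has a surgery whose components all have
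smaller genus. It is negligible by induction and Lemma \ref{surgery}.
\end{proof}

\begin{theorem}[Gabai {\cite[Corollary 6.18]{gabai}}]\label{gabai}
For any compact, orientable $3$-manifold $N$, the Thurston norm on
$H_2(N;\R)$ equals the norm defined by singular surfaces. In particular,
let $K$ be a connected, oriented surface of genus at most $g$, and let
$f:K\to N$ be a map. Then $f_*[K]\in H_2(N;\Z)$ is represented by a
possibly empty embedded oriented surface whose components $F_i$ satisfy
$\sum_i\max(0,-\chi(F_i))\le2g-2$.
\end{theorem}

The passage to integer coefficients is harmless, since
$H_2(N;\Z)\cong H^1(N,\partial N;\Z)$ is torsion-free.

\begin{lemma}\label{null}
Let $N$ be admissible, and let $f:K\to N$ be a map of a connected
surface of genus at most $g$. Then $f_*[K]=0$ in $H_2(N)$, and
$f^*:H^1(N)\to H^1(K)$ has rank at most $g$.
\end{lemma}

\begin{proof}
The surfaces $F_i$ of Theorem \ref{gabai} have genus at most $g$. They
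are therefore negligible, and hence null-homologous. The second
assertion follows from \ref{duality}(a).
\end{proof}

\section{Carrying admissibility upstairs}\label{up section}

In this section $N$ is a manifold over $M$, and $p:\tN\to N$ is a
connected two-sheeted covering with deck involution $\tau$. We shall say
that a connected surface $F$ in $\tN$ is \emph{in good position} if it
is transverse to $\tau F$, and no component of $F\cap\tau F$ is
$\tau$-invariant or bounds a disk in $F$.

\begin{lemma}\label{position}
If $\tN$ is ample but not admissible, then it contains a connected
surface of genus at most $g$ which is in good position and is not
negligible.
\end{lemma}

\begin{proof}
By general position, there is a connected, non-negligible surface $F$ of
genus at most $g$ that is transverse to $\tau F$. Choose one for which
$F\cap\tau F$ has the fewest components.

Orient $\tN$ and $F$, and orient $\tau F$ by means of $\tau$. These
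choices orient the $1$-manifold $F\cap\tau F$. As $\tau$ preserves the
orientation of $\tN$ and exchanges the two oriented surfaces, it
reverses the orientation of their intersection. An invariant circle
would therefore contain a fixed point of $\tau$, so there is none.

Suppose that some component bounds a disk in $F$. Applying $\tau$ and
passing to an innermost disk, we find a disk $D\subset\tau F$ with
$D\cap F=\partial D$. Then
$D\cap\tau D\subset\partial D\cap\tau(\partial D)=\emptyset$. We may thus
choose the thickening $E$ of \ref{surgery def} so that $E\cap\tau F=D$
and $E\cap\tau E=\emptyset$. The surgered surface $F'$ is transverse to
$\tau F'$, and
$$F'\cap\tau F'=(F\cap\tau F)-(\partial D\cup\tau(\partial D)).$$
By minimality every component of $F'$ is negligible. Lemma \ref{surgery}
now shows that $F$ is negligible, a contradiction.
\end{proof}

\begin{lemma}\label{switch}
Suppose that $N$ is admissible, and that $F\subset\tN$ is a connected
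surface of genus at most $g$ in good position. Then $X=p(F)$ lies in a
thin submanifold of $N$.
\end{lemma}

\begin{proof}
If $F\cap\tau F=\emptyset$, then $X$ is an embedded copy of $F$, and is
negligible. Otherwise $X$ is embedded except along $n\ge1$ disjoint
double curves, each of which is the homeomorphic image of a component of
$F\cap\tau F$. Since $F$ and $\tau F$ are two-sided, the double curves
have disjoint solid torus neighborhoods $T_1,\ldots,T_n$ such that
$$(T_i,\,T_i\cap X)\cong(D^2,\,\text{two crossing diameters})\times S^1.$$
Let $X_0$ be the closure of $X\setminus\bigcup T_i$. It is homeomorphic
to $F$ cut open along $F\cap\tau F$. Hence $\chi(X_0)=\chi(F)\ge2-2g$,
and by good position every component of $X_0$ has $\chi\le0$.

By Lemma \ref{null}, the cycle $X$ is the boundary of a mod $2$ chain.
Its support $B\subset\inter N$ lies on exactly one side of each
component of $X_0$, and fills two opposite quadrants of each $T_i$. For
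$0\le k\le n$ set
$$B_k=\overline{B\setminus(T_1\cup\cdots\cup T_n)}\ \cup\
T_1\cup\cdots\cup T_k.$$
This is a compact $3$-manifold, whose boundary consists of $X_0$ and two
disjoint annuli in each $\partial T_i$. Consequently:
\begin{equation}\label{euler}
\text{every union of components of $\partial B_k$ has }2-2g\le\chi\le0.
\end{equation}
In particular the components of $\partial B_k$ have genus at most $g$,
and so are negligible. Lemma \ref{hull} gives a thin submanifold $U_k$
with $\partial U_k\subset\partial B_k\subset U_k$, such that either
$$\text{(a$_k$)}\quad B_k\subset U_k\qquad\text{or}\qquad
\text{(b$_k$)}\quad N=U_k\cup B_k.$$

If (a$_n$) holds then $X\subset B_n\subset U_n$. If (b$_0$) holds then
$X\subset U_0$, because $X$ misses the interior of $B_0$. In either case
we are done. Otherwise (a$_0$) and (b$_n$) hold, so there is an index
$k\ge1$ for which both (a$_{k-1}$) and (b$_k$) hold. We show that this
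is impossible.

Set $W=U_{k-1}\cup T_k$. Then $B_k\subset W$, so $N=U_k\cup W$. Both
sets lie in $\inter N$, and hence $N$ is closed. By Lemma \ref{basic}(1)
the set $\overline{N-U_k}$ lies in a single component $V$ of $W$, and by
Lemma \ref{basic}(2) we have $\rk N\le\rk V$.

The solid torus $T_k$ meets $\partial B_{k-1}$ in a union $A$ of two
annuli, and $(T_k,A)\cong(I,\partial I)\times I\times S^1$. The
connected set $T_k-A$ misses $\partial U_{k-1}$. So either
$T_k\subset U_{k-1}$ or $T_k\cap U_{k-1}=A$. Since $H_2(U_{k-1})=0$ and
$H_2(T_k,A)\cong\Z_2$, in both cases $\dim H_2(V)\le1$. Furthermore $V$
is a union of components of $U_{k-1}$, possibly with $T_k$ attached
along $A$, and $\chi(T_k)=\chi(A)=0$. Thus $2\chi(V)$ is the Euler
characteristic of a union of components of $\partial B_{k-1}$, and
(\ref{euler}) gives $\chi(V)\ge1-g$. Therefore
$$\rk N\le\rk V\le1+\dim H_2(V)-\chi(V)\le g+1.$$
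As $N$ is closed, this contradicts ampleness.
\end{proof}

\begin{proposition}\label{cover}
If $N$ is admissible and $\tN$ is ample, then $\tN$ is admissible.
\end{proposition}

\begin{proof}
If not, let $F$ be the non-negligible surface given by Lemma
\ref{position}. By Lemma \ref{switch}, $p(F)$ lies in a thin submanifold
$U$ of $N$. The sequence \ref{gysin} shows that $H^2(p^{-1}(U))=0$, and
$p^{-1}(U)$ inherits condition (ii) from $U$. So $p^{-1}(U)$ is thin and
contains $F$, a contradiction.
\end{proof}

\section{The rank of a two-sheeted covering}\label{rank section}

To apply Proposition \ref{cover} to a closed manifold, we must choose
the covering so that it is ample. This is where we use that $\rho(g)$ is
odd.

\begin{lemma}\label{parity}
Let $N$ be a closed, connected, orientable $3$-manifold, and let $\rho$
be an odd integer with $\rk N\ge\rho$. Every subspace $L\subset H^1(N)$
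of dimension at least $2$ contains a non-zero class $\alpha$ whose
two-sheeted covering $\tN$ has $\rk\tN\ge\rho$.
\end{lemma}

\begin{proof}
Write cup products by juxtaposition, and identify $H^3(N)$ with $\Z_2$.
For $x,y\in H^1(N)$ we have the classical identity of Postnikov,
$$x^2y+xy^2=Sq^1(xy)=w_1(N)xy=0.$$
It follows that $x\mapsto x^3$ is linear. We may therefore choose a
non-zero $\alpha\in L$ with $\alpha^3=0$. By \ref{gysin},
$$\rk\tN=\rk N-1+\dim\{z\in H^1(N):\alpha z=0\}.$$
So we need only find a non-zero $z$ with $\alpha z=0$ in the case
$\rk N=\rho$.

The bilinear form
$$\omega(x,y)=\alpha xy+(\alpha^2x)(\alpha^2y)$$
on $H^1(N)$ is alternating, since $\omega(x,x)=\alpha x^2+\alpha^2x=0$.
The dimension is odd, so the radical of $\omega$ contains some $x\ne0$.
Set $c=\alpha^2x\in\Z_2$ and $z=x+c\alpha$. Then
$\alpha zy=\omega(x,y)=0$ for all $y$, so $\alpha z=0$ by duality. If
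$z$ were zero we would have $c=1$ and $x=\alpha$, whence $\alpha^3=c=1$.
Thus $z\ne0$.
\end{proof}

\section{The tower}\label{tower section}

Each step of the tower consists in shrinking the manifold and then
taking a covering. The following lemma provides the first half.

\begin{lemma}\label{shrink}
Let $N$ be admissible, and let $X\subset\inter N$ be a compact,
connected polyhedron. Then there is an admissible submanifold
$N'\subset\inter N$ such that $X\subset\inter N'$ and
$H_1(X)\to H_1(N')$ is surjective.
\end{lemma}

\begin{proof}
Consider the compact, connected $3$-dimensional submanifolds $N'$ of
$\inter N$ for which $X\subset\inter N'$ and $H_1(X)\to H_1(N')$ is
surjective. A regular neighborhood of $X$ is one. Choose $N'$ with the
fewest boundary components. It is ample, since it equals $N$ if it is
closed.

A connected surface $S$ of genus at most $g$ in $N'$ bounds a connected
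thin submanifold $U$ of $N$. By Lemma \ref{basic}(2), the submanifold
$N'\cup U$ is among those under consideration. Its boundary consists of
the components of $\partial N'$ that miss $U$. By minimality $U$ misses
all of $\partial N'$, and so $U\subset\inter N'$. Hence $S$ is
negligible in $N'$.
\end{proof}

\begin{proposition}\label{tower}
Suppose that $M$ is admissible. Let $K$ be a connected surface of genus
$g$, and let $\phi:K\to\inter M$ be a PL map. Then
$\phi_\sharp:\pi_1(K)\to\pi_1(M)$ factors through a free group.
\end{proposition}

\begin{proof}
Consider the pairs $(N,f)$ in which $N$ is an admissible manifold over
$M$, and $f:K\to\inter N$ is a PL map whose composition with $N\to M$ is
$\phi$. One such pair is $(M,\phi)$. Choose $(N,f)$ so that the compact
polyhedron
$$\Delta(f)=\{(x,y)\in K\times K:f(x)=f(y)\}$$
has the fewest components, and set $X=f(K)$. By Lemma \ref{shrink} we
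may assume, without changing $\Delta(f)$, that $H_1(X)\to H_1(N)$ is
surjective. Let $L$ be the kernel of $f^*:H^1(N)\to H^1(K)$. Lemma
\ref{null} gives
$$\dim L\ge\rk N-g.$$

We claim that no non-zero $\alpha\in L$ defines an ample covering
$p:\tN\to N$. Such a covering would be admissible by Proposition
\ref{cover}, and $f$ would have a lift $\tf:K\to\tN$. Since $\alpha$
restricts non-trivially to $X$, the set
$p^{-1}(X)=\tf(K)\cup\tau\tf(K)$ is connected, so $\tf(K)$ meets
$\tau\tf(K)$. Thus $\Delta(f)$ is the disjoint union of the compact set
$\Delta(\tf)$ and the non-empty compact set
$\{(x,y):\tf(x)=\tau\tf(y)\}$. Then $\Delta(\tf)$ has fewer components
than $\Delta(f)$, which is a contradiction.

If $N$ were closed we would have $\dim L\ge\rho(g)-g\ge2$, and Lemma
\ref{parity} would contradict the claim. So $\partial N\ne\emptyset$.
Every connected two-sheeted covering of $N$ is then ample, so $L=0$ and
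$\rk N\le g$.

Let $C$ be a collar on a component of $\partial N$, disjoint from $X$.
By \ref{duality}(b), the frontier of $C$ has genus at most $g$, and
therefore bounds a connected thin submanifold $U$. Since
$U\subset\inter N$, we must have $U=\overline{N-C}\supset X$. Hence
$\phi_\sharp$ factors through $\pi_1(U)\to\pi_1(M)$, and so through a
free group.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
Let $g\ge1$, and let $\rho(g)$ be the least odd integer $\ge g+2$. Let
$M$ be a compact, connected, orientable, irreducible $3$-manifold such
that $\rk M\ge\rho(g)$ or $\partial M\ne\emptyset$. If $\pi_1(M)$
contains the fundamental group of a closed orientable surface of genus
$g$, then $M$ contains a closed, connected, incompressible surface of
genus at most $g$.
\end{theorem}

\begin{proof}
Otherwise $M$ is admissible, by Proposition \ref{base}. The inclusion of
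the surface group is induced by a PL map $K\to\inter M$, so by
Proposition \ref{tower} it factors through a free group. The surface
group then embeds in a free group, and is itself free. This is absurd.
\end{proof}

\begin{remark}
Culler and Shalen \cite{cs} construct closed simple manifolds with
$\rk M=4$ whose groups contain genus-$2$ surface groups, but which
contain no closed incompressible surface. Thus Theorem \ref{main} is
sharp for $g=2$. We do not know the optimal bound for larger $g$.
\end{remark}

\section{The application to hyperbolic volume}\label{volume section}

In this section $M$ is a closed, orientable hyperbolic $3$-manifold. It
is irreducible and contains no incompressible torus. We quote the same
geometric results as \cite{acs}.

\begin{para}\label{accs}
A group is \emph{$3$-free} if all its subgroups of rank at most $3$ are
free. If $\rk M\ge5$ and $\pi_1(M)$ contains no genus-$2$ surface group,
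then $\pi_1(M)$ is $3$-free \cite[Proposition 7.4 and Remark 7.5]{accs}.
If $\pi_1(M)$ is $3$-free, then $M$ contains a hyperbolic ball of radius
$(\log5)/2$ \cite[Proposition 8.1 and Theorem 9.1]{accs}; the tameness
hypothesis made there always holds, by \cite{agol} or \cite{cg}.
B\"or\"oczky's density bound \cite{bor} then gives $\vol M>3.08$.
\end{para}

\begin{para}\label{ast}
Let $S$ be a connected incompressible surface in $M$, and let $Q$ be the
complement of an open product neighborhood of $S$. The \emph{guts} of
$Q$ are the components of negative Euler characteristic of the closure
of the complement of its characteristic submanifold. Agol, Storm and
Thurston \cite[Corollary 2.2]{ast} prove that
$\vol M\ge-3.66\,\chi(\mathrm{guts})$.

Suppose that $\vol M<3.66$, so that the guts are empty. Let $P$ be the
union of the components of the characteristic submanifold that have
negative Euler characteristic, and set $Z=\overline{Q-P}$. Then $P$ is
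an $I$-bundle, and $P\cap Z$ is its vertical boundary, which consists of
$\pi_1$-injective annuli. The components of $Z$ are irreducible and
$\pi_1$-injective, with non-empty boundary and Euler characteristic $0$.
They are therefore solid tori.
\end{para}

\begin{theorem}\label{volume}
Let $M$ be a closed, orientable hyperbolic $3$-manifold with
$\vol M\le3.08$. Then $\rk M\le5$. If $\rk M=5$, then $M$ contains a
non-separating incompressible surface of genus $2$. In particular
$\rk M\le4$ if $H_1(M;\Z)$ is finite.
\end{theorem}

\begin{proof}
Assume that $\rk M\ge5$. By \ref{accs} and Theorem \ref{main}, $M$
contains a connected incompressible surface of genus $2$. Let $S$ be any
such surface, and write $Q=P\cup Z$ as in \ref{ast}. Since
$\chi(P)=\chi(Q)=-2$, the bundle $P$ has at most two components. As
$H_2(Z)=0$, the space $H_2(Q)$ injects into $H_2(Q,Z)\cong
H_2(P,P\cap Z)$, which has one basis element for each component of $P$.
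Thus $\dim H_2(Q)\le2$.

Let $d\le4$ be the rank of $H_1(S)\to H_1(M)$. Since
$H_1(M,S)\cong H_1(Q,\partial Q)\cong H^2(Q)$, we have
$$\rk M\le d+\dim H_2(Q).$$
If $S$ separates, then $d\le2$ by \ref{duality}(a), and $\rk M\le4$.
Hence no incompressible surface of genus $2$ separates $M$. It remains
only to show that $\dim H_2(Q)\le1$. Following \cite{cs}, we do this by
discarding half of $P$.

Suppose that $\dim H_2(Q)=2$. Then $P$ has two components, each with
$\chi=-1$, and the connecting map $H_2(Q,Z)\to H_1(Z)$ is zero. Let $Y$
be the union of one component of $P$ and the solid tori of $Z$ that meet
it. Then $H_2(Y)$ is one-dimensional and injects into $H_2(Q)$, which
injects into $H_2(M)$ by \ref{duality}(c). As $\chi(Y)=-1$, we also have
$\rk Y=3$.

The surface $\partial Y$ is built from annuli and the horizontal
boundary of a component of $P$. It therefore consists of one surface
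$S'$ of genus $2$ and possibly some tori. By Proposition \ref{base} with
$g=1$, all spheres and tori in $M$ are negligible, and hence
null-homologous. So $S'$ separates $M$, and cannot be incompressible. By
Lemma \ref{surgery} with $g=2$, it too is negligible. Lemma \ref{hull}
now gives a thin $U$ with $\partial U\subset\partial Y$ such that either
$Y\subset U$ or $M=U\cup Y$. In the first case $H_2(Y)\to H_2(M)$ is
zero. In the second, Lemma \ref{basic}(2) gives $\rk M\le\rk Y=3$. Both
conclusions are false.
\end{proof}

\end{document}
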